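# Fractional Fully Online Matching with Closed-Form Prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper revisits fractional matching in the fully online model, where each vertex of a general graph has an arrival time and a deadline. Huang, Tang, Wu, and Zhang (2026) proved that Eager Water-Filling with history-based pricing is $0.599$-competitive. Their pricing functions are the numerical solution of a large factor-revealing LP. We give explicit pricing functions for the same algorithm and prove a competitive ratio of $\frac89-\frac5{27}(512/e^4)^{1/5}=0.59913\ldots$. The analysis reduces to an inequality in one variable and can be checked by hand.

## 1 Introduction

Online matching began with the one-sided model of Karp, Vazirani, and Vazirani [8]. Its fractional version is solved by Water-Filling [7], whose optimal ratio $1-1/e$ has a short primal-dual proof using the price $e^{x-1}$ at water level $x$ [1, 9].

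In the fully online model of Huang et al. [3], every vertex arrives online and later departs. Here Water-Filling has ratio exactly $2-\sqrt2\approx0.586$, again with an explicit price [4]. Two ideas lead past this ratio. *Eager matching* lets a vertex match part of itself when it arrives, and gives $0.592$ [5]. *History-based pricing*, due to Tang and Zhang [11], lets the price of a vertex depend on how much it matched eagerly. Together they give the ratio $0.599$, the main algorithmic theorem of Huang, Tang, Wu, and Zhang [6].

Both improvements rely on a computer. The proof of $0.599$ reduces to inequalities in up to four variables for an unknown bivariate function. It discretizes them into an LP with about $4\cdot10^4$ variables and, as formulated, about $2\cdot10^8$ constraints. It then bounds the error of interpolating the solver's output. This leaves a natural question:

<center><i>Can explicit prices and a proof by hand reach the same ratio?</i></center>

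We show that they can.

**Theorem 1.1.** *With the pricing functions of Section 3.1, Eager Water-Filling with history-based pricing is $\Gamma$-competitive for fractional fully online matching on general graphs, where*
$$\Gamma=\frac89-\frac5{27}\left(\frac{512}{e^4}\right)^{1/5}=0.59913\ldots$$

**Our Technique.** In [6], the constraint for an edge involves the histories of both endpoints. We maintain an invariant that removes one of them: whatever its history, a vertex at level $x$ has dual value at least $\Pi(x)$ and price at most $\Pi'(x)$, for one convex function $\Pi$. All earlier neighbors of a new vertex then impose a single linear constraint between its dual value and its price. An exponential price meets this constraint with equality. What remains is to check that the new vertex also satisfies the invariant, and this is an inequality in one variable.

### 1.1 Further Related Work

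The algorithm, the gain bound in Lemma 3.3, and the case distinction by arrival order come from [5, 6, 11]. We reprove everything we use. Our contribution is the choice of prices and their verification. An invariant that bounds a vertex's water level by a function of its dual value was used by Wang and Wong [12] for general vertex arrivals. Their ratio $0.526$ for that model was proved optimal by Tang [10].

We do not claim that our prices are optimal. The LP in [6] has reported value $0.5997$, and the preliminary version [11] stated the ratio $0.6$. The paper [6] also proves an upper bound of $0.6132$ for all algorithms, which we do not revisit.

## 2 Preliminaries

In the **fractional fully online matching problem**, a finite graph $G=(V,E)$ is presented as a sequence of vertex arrivals and deadlines. A vertex is *available* from its arrival through its deadline. An edge is revealed when its second endpoint arrives, which happens before the deadline of either endpoint.

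The algorithm may increase $x_{uv}$ while $u$ and $v$ are both available. It must keep each *water level* $x_u=\sum_v x_{uv}$ at most $1$. It is $\Gamma$-competitive if $\sum_{(u,v)\in E}x_{uv}$ always ends up at least $\Gamma$ times the size of a maximum fractional matching.

We use the standard **primal-dual framework** [1, 2].

**Lemma 2.1.** *Suppose that on every instance there are values $\alpha_u\ge0$ satisfying*

- *(Equal Update) $\sum_u\alpha_u=\sum_{(u,v)\in E}x_{uv}$;*
- *(Approximate Dual Feasibility) $\alpha_u+\alpha_v\ge\Gamma$ for every edge $(u,v)$.*

*Then the algorithm is $\Gamma$-competitive.*

*Proof.* Every fractional matching $x^*$ satisfies $\Gamma\sum x^*_{uv}\le\sum x^*_{uv}(\alpha_u+\alpha_v)\le\sum_u\alpha_u$. ∎

## 3 Eager Water-Filling with Closed-Form Prices

The algorithm of [6, 11] has two parameters. The first is a continuous increasing bijection $f:[0,1]\to[0,1]$. The second is a function $g(t,x)\in[0,1]$ on $0\le t\le x\le1$ that is continuous and strictly increasing in $x$, with $g(t,1)=1$. Each vertex $v$ records the level $t_v$ that it reaches on arrival, and from then on its *price* is $g(t_v,x_v)$.

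**The Algorithm.**

1. When $u$ arrives, it continuously matches its cheapest available neighbor $v$ while $f(x_u)+g(t_v,x_v)<1$. Then set $t_u=x_u$ and $\tau_u=f(t_u)$.
2. At its deadline, $u$ continuously matches its cheapest available neighbor until $x_u=1$ or all its available neighbors have level $1$.

Tied neighbors are matched simultaneously, so that their prices stay equal. No level exceeds $1$, because $f(1)=g(t,1)=1$.

The dual values start at zero. When $u$ matches an amount $\mathrm dx$ to a neighbor $v$ of price $\theta$, we add $\theta\,\mathrm dx$ to $\alpha_v$ and $(1-\theta)\,\mathrm dx$ to $\alpha_u$. Thus Equal Update holds, and dual values never decrease.

### 3.1 The Pricing Functions

Let
$$b=1-\Gamma=\frac19+\frac5{27}\left(\frac{512}{e^4}\right)^{1/5}=0.40086\ldots,\qquad m=\frac59+\ln\frac32 .$$
Define the *base price* $\pi$ and the *base gain* $\Pi$ by
$$
\pi(x)=\begin{cases}e^{x-m},&0\le x\le\frac59,\\[2pt] 1-\left(\frac{1-x}{12}\right)^{1/3},&\frac59\le x\le1,\end{cases}
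\qquad\qquad \Pi(x)=\Gamma-\int_x^1\pi(s)\,\mathrm ds .
$$
Both pieces of $\pi$ equal $\frac23$ at $x=\frac59$. So $\pi$ increases continuously from $e^{-m}=0.382\ldots$ to $1$, and $\Pi$ is convex. Put $x_0=\pi^{-1}(\frac12)=m-\ln2=0.267\ldots$.

For $0\le\tau\le\frac12$, define
$$y(\tau)=1-\pi^{-1}(1-\tau),\qquad \beta(\tau)=\int_{1-y(\tau)}^1\bigl(1-\pi(s)\bigr)\,\mathrm ds,\qquad z(\tau)=y(\tau)-\frac{\beta(\tau)}{\tau},$$
with $z(0)=0$. We omit the argument $\tau$ when it is clear. These definitions give
$$\Pi(1-y)=\Gamma-y+\beta, \tag{1}$$
and, away from $\tau=0$ and $\tau=\frac13$,
$$\beta'=\tau y',\qquad z'=\frac{\beta}{\tau^2}=\frac{y-z}{\tau}. \tag{2}$$
Explicitly:

| Range | $y$ | $y'$ | $\beta$ | $z$ |
|---|---|---|---|---|
| $0\le\tau\le\frac13$ | $12\tau^3$ | $36\tau^2$ | $9\tau^4$ | $3\tau^3$ |
| $\frac13\le\tau\le\frac12$ | $1-m-\ln(1-\tau)$ | $\frac1{1-\tau}$ | $y-\tau$ | $1-\frac{1-\tau}{\tau}\,y$ |

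In particular, $z$ increases continuously from $z(0)=0$ to $z(\frac12)=1-y(\frac12)=x_0$. Writing $\tau=f(t)$, our pricing functions are
$$
f(t)=\begin{cases}z^{-1}(t),&t\le x_0,\\ \pi(t),&t\ge x_0,\end{cases}
\qquad\quad
g(t,x)=\begin{cases}\min\left\{\pi(x),\ \tau e^{(x-t)/y(\tau)}\right\},&0<\tau<\frac12,\\ \pi(x),&\text{otherwise.}\end{cases}
$$
In words, a vertex that matched only a little on arrival starts at a discount, and its price grows exponentially until it meets the base price.

**Lemma 3.1.** *We have $\Pi(0)<0$, and $\pi(x)\le\Pi(x)+b\le e^{x-m}$ for all $x\in[0,1]$. Both inequalities are equalities for $x\le\frac59$.*

*Proof.* Equation (1) at $\tau=\frac13$ gives $\Pi(\frac59)+b=\frac23=\pi(\frac59)$. Hence $\Pi(x)+b=e^{x-m}$ on $[0,\frac59]$, and $\Pi(0)=e^{-m}-b<0$.

For $x\ge\frac59$, write $x=1-12s^3$ with $0\le s\le\frac13$. By (1),
$$\Pi(x)+b-\pi(x)=s-12s^3+9s^4=s(1-3s)(1+3s-3s^2)\ge0 .$$
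This proves the first inequality. It also shows that $e^{-x}(\Pi(x)+b)$ is non-increasing, which gives the second. ∎

### 3.2 Analysis of the Competitive Ratio

Define
$$A(t,x)=t\,f(t)+\int_t^x g(t,s)\,\mathrm ds .$$
The next lemma lists the properties of the prices that we need. It is proved in Section 3.3.

**Lemma 3.2.** *Let $0\le t\le x\le1$ and $\tau=f(t)$. Then:*

- *(a) $\tau\le g(t,x)\le\pi(x)$ and $g(t,1)=1$;*
- *(b) $A(t,x)\ge\Pi(x)$;*
- *(c) if $\tau<\frac12$, then $A(t,x)\ge y(\tau)\,g(t,x)-\beta(\tau)$.*

Consider an edge $(u,v)$, named so that $u$ departs first. Write $p_u$ for the level of $u$ just before its deadline. Write $p_v$ and $\theta=g(t_v,p_v)$ for the level and price of $v$ just after that deadline.

**Lemma 3.3.** *After the deadline of $u$,*
$$\alpha_u+\alpha_v\ \ge\ A(t_u,p_u)+A(t_v,p_v)+(1-p_u)(1-\theta). \tag{3}$$
*If $v$ arrives first, then $\theta\ge1-\tau_u$. If $u$ arrives first, then $g(t_u,p_u)\ge1-\tau_v$.*

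*Proof.* During the arrival of any vertex $w$, both $f(x_w)$ and the cheapest neighboring price increase continuously. By the stopping rule, every price that $w$ pays is at most $1-\tau_w$. Also, every available neighbor ends with price at least $1-\tau_w$. Since prices never fall, this proves the last two claims.

It follows that $w$ gains at least $t_w\tau_w$ on arrival. Afterwards it gains at rate $g(t_w,x_w)$, so $\alpha_w\ge A(t_w,x_w)$ until its deadline.

If $\theta=1$, this already gives (3). Otherwise $p_v<1$, so at its deadline $u$ matches all of its remaining $1-p_u$, at prices at most $\theta$. This contributes the last term of (3). ∎

*Proof of Theorem 1.1.* By Lemma 2.1, it suffices to show that the right side of (3) is at least $\Gamma$. By Lemmas 3.1 and 3.2,
$$A(t_v,p_v)\ \ge\ \Pi(p_v)\ \ge\ \pi(p_v)-b\ \ge\ \theta-b. \tag{4}$$

**Case 1: $v$ arrives first.** Lemmas 3.2(a) and 3.3 give $A(t_u,p_u)\ge\tau_up_u\ge(1-\theta)p_u$. By (4), the right side of (3) is at least $(1-\theta)+(\theta-b)=\Gamma$.

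**Case 2: $u$ arrives first and $\tau_v\ge\frac12$.** Now $v$ uses the base price and $\pi(t_v)=\tau_v$. By Lemma 3.2(b) and convexity,
$$A(t_v,p_v)=\tau_vt_v+\Pi(p_v)-\Pi(t_v),\qquad A(t_u,p_u)\ge\Pi(p_u)\ge\Pi(t_v)+\tau_v(p_u-t_v).$$
By (4), their sum is at least $\tau_vp_u+\theta-b$. Since $\theta\ge\tau_v\ge\frac12$, we have $\tau_v\ge1-\theta$, and we conclude as in Case 1.

**Case 3: $u$ arrives first and $\tau_v<\frac12$.** Evaluate $y$ and $\beta$ at $\tau_v$. Since $\pi(p_u)\ge g(t_u,p_u)\ge1-\tau_v$, we have $p_u\ge1-y$. On $[1-y,1]$, the function $\Pi(x)+(1-x)(1-\theta)$ has derivative $\pi(x)-1+\theta\ge\theta-\tau_v\ge0$. Hence, by Lemma 3.2(b) and (1),
$$A(t_u,p_u)+(1-p_u)(1-\theta)\ \ge\ \Pi(1-y)+y(1-\theta)\ =\ \Gamma-(y\theta-\beta).$$
Lemma 3.2(c) gives $A(t_v,p_v)\ge y\theta-\beta$. Adding the two bounds completes the proof. ∎

### 3.3 Proof of Lemma 3.2

The bound in part (c) implies the bound in part (b) as long as the discount ends soon enough. The relevant threshold is the price at which the lines $y\theta-\beta$ and $\theta-b$ cross, namely
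$$\lambda(\tau)=\frac{b-\beta}{1-y}.$$
We first show that the discounted price reaches $\lambda$ at a level no higher than the base price does.

**Lemma 3.4.** *For $0<\tau\le\frac12$, we have $\tau<\lambda<\frac23$ and*
$$z+y\ln\frac\lambda\tau\ \le\ m+\ln\lambda .$$

*Proof.* Let $\xi=1-y\ge x_0$, so that $\pi(\xi)=1-\tau$. By (1), $\lambda=1-\Pi(\xi)/\xi$. Convexity gives $\Pi(\xi)\le\Pi(0)+\xi\pi(\xi)<\xi(1-\tau)$, so $\lambda>\tau$. The function $\Pi(x)-x/3$ is increasing, and at $x_0$ it equals $\frac12-b-\frac{x_0}3>0.099-0.09>0$. So $\lambda<\frac23$.

It remains to show that the continuous function $R(\tau)=z-y\ln\tau-(1-y)\ln\lambda$ is at most $m$. By (2), $\lambda'=y'(\lambda-\tau)/(1-y)$, and therefore
$$R'=y'\,\varphi(\rho)-\frac z\tau,\qquad\text{where }\ \rho=\frac\tau\lambda\in(0,1)\ \text{ and }\ \varphi(\rho)=\rho-1-\ln\rho .$$
The function $\varphi$ is decreasing on $(0,1)$. We show that $R$ is largest at $\tau=\frac13$.

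**Case 1: $\tau<\frac13$.** By the table, $\rho\le\frac{16}{25}$ is equivalent to $25\tau-156\tau^4\le16b$. This holds because the left side increases on $[0,\frac13]$ to $\frac{173}{27}<6.41<16b$. Thus $\varphi(\rho)\ge\varphi(\frac{16}{25})=0.0862\ldots>\frac1{12}$, and
$$R'=3\tau^2\bigl(12\varphi(\rho)-1\bigr)>0 .$$

**Case 2: $\tau>\frac13$.** By the table, $\rho\ge\frac35$ is equivalent to $2\tau+(3-5\tau)y\ge3b$. This holds because $y\ge\frac49$ makes the left side at least $\frac43-\frac{2\tau}9\ge\frac{11}9>3b$. Thus $\varphi(\rho)\le\varphi(\frac35)=0.1108\ldots<\frac19$. Since $z\ge z(\frac13)=\frac19$,
$$R'\le\frac19\left(\frac1{1-\tau}-\frac1\tau\right)\le0 .$$

Finally, at $\tau=\frac13$ we have $y=\frac49$ and $\beta=z=\frac19$. So $3\lambda=\frac{27}5(b-\frac19)=(512/e^4)^{1/5}$, and
$$R\left(\tfrac13\right)=\frac19+\ln3-\frac59\ln(3\lambda)=\frac19+\ln3-\frac{9\ln2-4}9=m .\qquad∎$$

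*Proof of Lemma 3.2.* Suppose first that $\tau=0$ or $\tau\ge\frac12$. Then $g(t,\cdot)=\pi$ and $\pi(t)\ge\tau$, which gives (a). By convexity, $A(t,x)-\Pi(x)=t\pi(t)-\Pi(t)\ge-\Pi(0)>0$, which gives (b). Part (c) applies only to $\tau=0$, where it says $A(t,x)\ge0$.

Now let $0<\tau<\frac12$, so that $t=z$. Write $Q(x)=\tau e^{(x-z)/y}$.

**Locating the end of the discount.** The level at which $Q$ reaches a price $\eta$, minus the level at which $e^{x-m}$ reaches it, is
$$D(\eta)=z+y\ln\frac\eta\tau-m-\ln\eta .$$
This is strictly decreasing in $\eta$, since $y<1$.

By (2), the function $z(\tau)-\ln\tau$ has derivative $(y-z-1)/\tau<0$, and it equals $m$ at $\tau=\frac12$. Hence $D(\tau)\ge0$. Lemma 3.4 says that $D(\lambda)\le0$.

So the two exponentials cross at some price $\eta\in[\tau,\lambda]$, at a level that we call $c$. Here $c\ge z$ because $\eta\ge\tau$, and $c<\frac59$ because $\eta<\frac23$. Since $\pi(x)\le e^{x-m}$, with equality on $[0,\frac59]$, we obtain
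$$g(t,x)=Q(x)\ \text{ for }z\le x\le c,\qquad g(t,x)=\pi(x)\ \text{ for }c\le x\le1 .$$
This proves (a). Also, $\Pi(c)=\eta-b$ by Lemma 3.1.

**Part (c).** For $x\le c$, integration gives
$$A(t,x)=\tau z+y\bigl(Q(x)-\tau\bigr)=yQ(x)-\beta .$$
For $x\ge c$, Lemma 3.1 gives
$$A(t,x)=y\eta-\beta+\Pi(x)-\Pi(c)\ \ge\ y\eta-\beta+\bigl(\pi(x)-\eta\bigr)\ \ge\ y\pi(x)-\beta .$$

**Part (b).** The difference $A(t,x)-\Pi(x)$ is non-increasing on $[z,c]$ and constant on $[c,1]$. Its minimum is therefore
$$A(t,c)-\Pi(c)=(y\eta-\beta)-(\eta-b)=(1-y)(\lambda-\eta)\ \ge\ 0 .\qquad∎$$

**Remark (Normalization).** The formulation in [6] also asks that $g$ be jointly continuous with $g(t,t)=f(t)$. Our $g$ satisfies both conditions except at the point $(0,0)$. To meet them everywhere, use
$$g_\varepsilon(t,x)=\min\{g(t,x),\ f(t)+x/\varepsilon\},\qquad\varepsilon=10^{-5}.$$
This changes prices only at levels below $\varepsilon$. Lemma 3.2(a) still holds, parts (b) and (c) lose at most $\varepsilon$, and the prices of vertices with $\tau\ge\frac12$ are unchanged. The same three cases then give the ratio $\Gamma-2\varepsilon>0.599$.
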